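\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BD}{{\mathbb{D}}}
\newcommand{\BH}{{\mathbb{H}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\Fd}{{\mathfrak d}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pt}{{\mathsf{p}}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\QMod}{\mathrm{QMod}}
\newcommand{\QJac}{\mathrm{QJac}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\T}{\mathsf{T}}
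\newcommand{\F}{\mathsf{F}}
\newcommand{\HH}{\mathsf{H}}

\begin{document}
\title{The rational elliptic surface and the Schoen threefold:\\ a short proof of the holomorphic anomaly equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oberdieck and Pixton showed that the Gromov--Witten series of the rational elliptic surface and of the Schoen Calabi--Yau threefold are quasi-Jacobi forms governed by holomorphic anomaly equations. We give a short proof of these results. For the surface, the anomaly equation in all genera comes from one identity for the third derivatives of the $E_8$ theta function, through associativity and semisimple reconstruction. The argument works in the cohomology of $\Mbar_{g,n}$, where the original statements were numerical. For the threefold, we write the partition function as the critical value of an expression in the absolute invariants of three products. No anomaly equation for relative invariants is needed.
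\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Holomorphic anomaly equations}
The Gromov--Witten series of a Calabi--Yau threefold are expected to be modular up to a defect which can be computed recursively \cite{BCOV}. For geometries built from the rational elliptic surface the expected modular objects are Jacobi forms for the lattice $E_8$ \cite{HSS, HST, ES}. Oberdieck and Pixton \cite{OP} confirmed this for the surface itself and for the Schoen threefold, in every genus and every degree over the base. Our purpose is to give a simpler proof of their theorems.

\subsection{The Schoen Calabi--Yau threefold} \label{sec:schoen-intro}
Let $R \to \p^1$ be a rational elliptic surface, with section class $B$ and fiber class $F = c_1(R)$. Put $W = B + \frac12 F$, so that $W^2 = F^2 = 0$ and $W \cdot F = 1$. The lattice
\[ \Lambda = \{ B, F \}^{\perp} \subset H^2(R,\BZ) \]
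has a basis $b_1, \ldots, b_8$ with Gram matrix $-Q$, where $Q$ is the Cartan matrix of $E_8$. We use the variables $q = e^{2 \pi i \tau}$ and $\mathbf{z} = \sum z_i b_i \in \Lambda \otimes \BC$, the derivatives $D_q = q \frac{d}{dq}$ and $D_{z_i} = \frac{1}{2 \pi i} \frac{d}{dz_i}$, and the series
\[ \Delta(q) = q \prod_{m \geq 1} (1-q^m)^{24}, \qquad C_2(q) = -\frac{1}{24} + \sum_{n \geq 1} \sum_{d | n} d q^n. \]
Adjoin $C_2$, in weight $2$ and index $0$, to the ring of Weyl invariant weak Jacobi forms for $E_8$. We write $\widetilde{\Jac}_{E_8, \ell, k}$ for the part of weight $\ell$ and index $k$.

Take two rational elliptic surfaces $R_1, R_2$ whose singular fibers lie over disjoint subsets of $\p^1$. The Schoen threefold is $X = R_1 \times_{\p^1} R_2$. Its Gromov--Witten invariants $\mathsf{N}_{g,\beta}$ in classes of degree $k$ over $\p^1$ are collected in the series
\[ \F_{g,k} = \sum_{\beta} \mathsf{N}_{g,\beta}\, q_1^{W_1 \cdot \beta} q_2^{W_2 \cdot \beta} e(\mathbf{z}_1 \cdot \beta) e(\mathbf{z}_2 \cdot \beta). \]
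In the two unstable cases we set $\F_{0,0} = \F_{1,0} = 0$.

\begin{thm}[Oberdieck--Pixton] \label{Thm1}
For all $g$ and $k$, with $\ell = 2g-2+6k$,
\[ \F_{g,k} \in \frac{1}{\Delta(q_1)^{k/2}} \widetilde{\Jac}_{E_8,\ell,k}^{(q_1, \mathbf{z}_1)} \otimes \frac{1}{\Delta(q_2)^{k/2}} \widetilde{\Jac}_{E_8,\ell,k}^{(q_2, \mathbf{z}_2)}. \]
\end{thm}

\begin{thm}[Oberdieck--Pixton] \label{Thm2}
For all $g$ and $k$,
\begin{multline*}
\frac{d}{dC_2(q_2)} \F_{g,k}
= \Big( 2k D_{q_1} - \sum_{i,j} Q^{-1}_{ij} D_{z_{1,i}} D_{z_{1,j}} + 24 k C_2(q_1) \Big) \F_{g-1,k} \\
+ \sum_{\substack{g = g_1 + g_2 \\ k = k_1 + k_2}} \Big( 2 k_1 \F_{g_1,k_1} D_{q_1} \F_{g_2,k_2} - \sum_{i,j} Q^{-1}_{ij} D_{z_{1,i}} \F_{g_1,k_1} D_{z_{1,j}} \F_{g_2,k_2} \Big).
\end{multline*}
\end{thm}

\subsection{The rational elliptic surface and the proof}
As in \cite{OP}, we first show that the Gromov--Witten theory of $R$ is quasi-Jacobi and satisfies an anomaly equation (Theorems~\ref{Thm3} and~\ref{Thm4} in Section~\ref{sec:statement}). There these statements are proved after integration against tautological classes. We obtain them in $H^{\ast}(\Mbar_{g,n})$. The proof rests on three observations.
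\begin{enumerate}
\item[(a)] By associativity, the small quantum product of $R$ is a universal polynomial in the third derivatives of $\Theta_{E_8}/\Delta^{1/2}$. An identity for these derivatives says that $\frac{d}{dC_2}$, corrected by an explicit matrix, is a derivation of the product. Applying this derivation to the Givental--Teleman graph sum gives the anomaly equation in all genera at once.
\item[(b)] The graph sum has one denominator, the discriminant of quantum multiplication by $F$. It satisfies a linear differential equation of first order, and so cannot vanish identically for any fixed $\tau$. This rules out poles.
\item[(c)] Let $E_i \subset R_i$ be smooth fibers, and let $Z_0, Z_1, Z_2$ be the absolute descendent partition functions of
\[ Y_0 = \p^1 \times E_1 \times E_2, \qquad Y_1 = R_1 \times E_2, \qquad Y_2 = E_1 \times R_2. \]
For suitable insertions $a_1, a_2$ the partition function of $X$ is
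\[ Z_1(a_2) + Z_2(a_1) - Z_0(a_1 a_2), \]
and this expression is stationary in $a_1$ and $a_2$. Hence the anomaly equations of the three products add up to that of $X$.
\end{enumerate}

\subsection{Relation to earlier work}
The only earlier proof we know is the original one. It treats $R$ by an induction over degree, genus and markings which passes back and forth between absolute and relative invariants, and it checks the anomaly equation against each step. Table~\ref{table} shows what is replaced.

\begin{table}[ht]
\centering
\begin{tabular}{|p{1.3cm}|p{5.8cm}|p{3.7cm}|}
\hline
Step & In \cite{OP} & Here \\
\hline\hline
Surface & Boundary support of tautological classes of degree $\geq g$; reconstruction of the theory of $R$ relative to a fiber; a vanishing theorem for that theory; the elliptic curve theorem \cite{HAE} & The small quantum product and Teleman's theorem; no relative invariants \\
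\hline
Gluing & A relative anomaly equation with rubber terms, and its compatibility with degeneration & Invertibility of a genus $0$ cap, and the Leibniz rule \\
\hline
Products & The relative product formula; the classes of an elliptic curve are tautological; \cite{HAE} & The absolute product formula; \cite{HAE} \\
\hline
\end{tabular}
\caption{Ingredients of the two proofs.} \label{table}
\end{table}

The one substantial input which \cite{OP} does not need is Teleman's classification \cite{Tel}, a general theorem with no modular content. No statement proved in \cite{OP} is used below.

Several ideas are borrowed. The degeneration of $X$ and the form of all the equations come from \cite{OP}, whose Appendix A also explains that a derivation of a semisimple theory should act through an $R$-matrix. Deducing weights from the anomaly equation is an idea of \cite{HAE}. Teleman's theorem was used to prove modularity by Milanov, Ruan and Shen for elliptic orbifold lines \cite{MRS}, and anomaly equations were obtained by differentiating graph sums by Lho and Pandharipande \cite{LP}. Lemma~\ref{lem:assoc} uses the associativity relations of G\"ottsche and Pandharipande \cite{GP}. Lemma~\ref{lem:ss} is Bayer's argument \cite{Bayer} in our special case. A Riccati equation for the eigenvalues of quantum multiplication by a fiber was studied by Seidel \cite{Sei}, and \eqref{riccati} is a version in several variables. Inverting the cap is the method of Maulik and Pandharipande \cite{MP}; it has recently been applied to Virasoro constraints in \cite{GWY, OAI}.

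\subsection{Overview of the paper}
Section~\ref{sec:jacobi} recalls quasi-Jacobi forms and proves the theta identity. In Section~\ref{sec:gw} we state the results for $R$ and the theorems we quote. Steps (a) and (b) are carried out in Section~\ref{sec:res}. Section~\ref{sec:desc} passes to descendents and products, and Section~\ref{sec:schoen} contains step (c).

\subsection{Conventions}
Cohomology has complex coefficients, $\deg$ is half the real degree, and $(\, ,\, )$ is the Poincar\'e pairing. Koszul signs are suppressed. We put $e(x) = e^{2 \pi i x}$, and $\QMod$ is the ring of quasi-modular forms. The splitting axiom, the string, divisor and dilaton equations, and the genus $0$ topological recursion are used freely.

\section{Quasi-Jacobi forms} \label{sec:jacobi}
\subsection{Definition and differential operators}
We recall the standard formalism, see \cite{EZ, Lib, CR}. Let $\nu = 1/(8 \pi \operatorname{Im} \tau)$ and $\alpha_i = \operatorname{Im} z_i / \operatorname{Im} \tau$. Consider polynomials $\widehat f$ in $\nu, \alpha_1, \ldots, \alpha_8$ whose coefficients are holomorphic on $\BC^8 \times \BH$ and have Fourier expansions without negative powers of $q$. Suppose that
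\begin{equation} \label{laws}
\begin{aligned}
\widehat f\Big( \frac{\mathbf{z}}{c \tau + d}, \frac{a \tau + b}{c \tau + d} \Big) & = (c \tau + d)^{\ell}\, e\Big( -\frac{k c\, (\mathbf{z}, \mathbf{z})}{2 (c \tau + d)} \Big) \widehat f(\mathbf{z}, \tau), \\
\widehat f(\mathbf{z} + \lambda \tau, \tau) & = e\big( \tfrac{k}{2} (\lambda, \lambda) \tau + k (\lambda, \mathbf{z}) \big) \widehat f(\mathbf{z}, \tau)
\end{aligned}
\end{equation}
for all $\binom{a\ b}{c\ d} \in \mathrm{SL}_2(\BZ)$ and $\lambda \in \Lambda$. Then the constant term $f$ of $\widehat f$ is called a \emph{quasi-Jacobi form} of weight $\ell$ and index $k$. It determines $\widehat f$, and it is a weak Jacobi form if $\widehat f = f$. The forms of index $k$ span a space $\QJac_k$ graded by weight.

Differentiating $\widehat f$ by $\nu$ and by $\alpha_i$ defines commuting, locally nilpotent operators $\T$ and $\T_{b_i}$ on $\QJac_k$, so that
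\[ \widehat f = \exp\Big( \nu \T + \sum_i \alpha_i \T_{b_i} \Big) f. \]
Since $\widehat C_2 = C_2 + \nu$, the operator $\T$ is also written $\frac{d}{dC_2}$. For $\lambda = \sum \lambda_i b_i$ let $\T_{\lambda} = \sum \lambda_i \T_{b_i}$ and $D_{\lambda} = \sum \lambda_i D_{z_i}$. Let $\wt$ be multiplication by the weight. These operators and $D_q$ extend to derivations of the domain
\[ \CJ = \bigoplus_{k \geq 0} t^k J_k, \qquad J_k = \Delta^{-k/2} \QJac_k. \]
For $a = xF + yW + \lambda \in H^2(R)$ put $\partial_a = x\, t \frac{d}{dt} + y D_q + D_{\lambda}$. The completions of $D_q f$ and $D_{z_i} f$, of weights $\ell + 2$ and $\ell + 1$, are obtained from $\widehat f$ by the raising operators
\[ D_q - 2 \ell \nu + 2 \nu^2 \frac{\partial}{\partial \nu} + \sum_i \alpha_i D_{z_i} + \frac{k}{2} \alpha^T Q \alpha, \qquad D_{z_i} + k (Q \alpha)_i - 2 \nu \frac{\partial}{\partial \alpha_i}. \]
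The terms linear in $\nu$ and $\alpha$ give
\begin{equation} \label{comm}
\begin{aligned}
{[\T, D_q]} & = -2 \wt, & [\T, D_{\lambda}] & = -2 \T_{\lambda}, \\
[\T_{\lambda}, D_q] & = D_{\lambda}, & \qquad [\T_{\lambda}, D_{\lambda'}] & = -(\lambda, \lambda') \partial_F.
\end{aligned}
\end{equation}

\begin{lemma} \label{lem:inv}
If $f \in \QJac_k$ is Weyl invariant and itself satisfies the second law in \eqref{laws}, then $f \in \bigoplus_{\ell} \widetilde{\Jac}_{E_8, \ell, k}$.
\end{lemma}
\begin{proof}
The substitution $\mathbf{z} \mapsto \mathbf{z} + \lambda \tau$ shifts $\alpha$ by $\lambda$. Comparing the laws for $f$ and $\widehat f$ gives $\exp(-\T_{\lambda}) f = f$, hence $\T_{\lambda} f = 0$. The completion of each weight component of $f$ is therefore a polynomial in $\widehat C_2$ with holomorphic coefficients. By uniqueness of this expansion the coefficients are Weyl invariant weak Jacobi forms.
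\end{proof}

\subsection{The theta function}
The series $\Theta_{E_8} = \sum_{\lambda \in \Lambda} q^{-(\lambda, \lambda)/2} e(\mathbf{z} \cdot \lambda)$ is a Jacobi form of weight $4$ and index $1$. Thus
\[ M = t\, \Theta_{E_8} / \Delta^{1/2} \in \CJ \]
has weight $-2$ and is killed by $\T$ and all $\T_{\lambda}$. Let $\CJ_0 \subset \CJ$ be the algebra generated by $M$ and its iterated derivatives under the $\partial_a$. By \eqref{comm} it is stable under $\T$.

\begin{lemma} \label{lem:theta}
For all $a,b,c \in H^2(R)$,
\[ \T \partial_a \partial_b \partial_c M = 2 (b,c) \partial_a M + 2 (a,c) \partial_b M + 2 (a,b) \partial_c M. \]
\end{lemma}
\begin{proof}
By polarization we may take $a = b = c = xF + yW + \lambda$. Let $h = y\, \wt + \T_{\lambda}$. Then $hM = -2yM$, and by \eqref{comm}
\[ [\T, \partial_a] = -2h, \qquad [h, \partial_a] = 2y \partial_a - (a,a) \partial_F. \]
Hence $\T \partial_a^3 M = -2 \big( 3 \partial_a^2 h M + 3 \partial_a [h, \partial_a] M \big) = 6 (a,a) \partial_a M$.
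\end{proof}

\section{Gromov--Witten classes} \label{sec:gw}
\subsection{Definition}
Let $Y$ be the total space of one of the elliptic fibrations $\pi$:
\[ R \to \p^1, \quad E \to \mathrm{pt}, \quad Y_0 \to \p^1 \times E_1, \quad Y_1 \to R_1, \quad Y_2 \to E_1 \times \p^1. \]
Let $N = \pi^{\ast} \pi_{\ast}$, a self-adjoint operator on $H^{\ast}(Y)$ with $N 1 = 0$. The class
\[ \Gamma = (N \otimes 1) [\mathrm{diag}] \in H^{\ast}(Y \times Y) \]
is the pullback of the diagonal of the base. We write $\Gamma = \Gamma' \otimes \Gamma''$, with a sum understood. On the threefolds $F$ is the class of a fiber over $\p^1$. On an elliptic curve $W$ is the point class, $F = 0$, and there is no variable $\mathbf{z}$. A curve class has degree $k = F \cdot \beta$ and is counted with
\[ \mathbf{q}^{\beta} = t^k q^{W \cdot \beta} e(\mathbf{z} \cdot \beta). \]
For the threefolds there are two sets of variables $(q_i, \mathbf{z}_i)$, and $\T$ and $\wt$ always refer to the second.

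Let $\mathrm{st} : \Mbar_{g,n}(Y,\beta) \to \Mbar_{g,n}$ be the stabilization, where $\Mbar_{g,n}$ means a point if $2g-2+n \leq 0$. For a tuple $\gamma = (\gamma_1, \ldots, \gamma_n)$ in $H^{\ast}(Y)[w]$ define the descendent classes and invariants
\[ \CD_g(\gamma) = \sum_{\beta} \mathbf{q}^{\beta}\, \mathrm{st}_{\ast} \Big( \prod_i (\ev_i^{\ast} \gamma_i)(\psi_i) \cap [\Mbar_{g,n}(Y,\beta)]^{\mathrm{vir}} \Big), \qquad \langle \gamma \rangle_g = \int \CD_g(\gamma). \]
For $(g,n) = (1,0)$ we omit the terms with $k = 0$. In genus $0$ the classes $\beta \neq 0$ with $k=0$ do not contribute: for $R$ the unmarked moduli space has virtual dimension $-1$, and rational curves have degree $0$ over elliptic factors. Therefore
\begin{equation} \label{unstable}
\langle \gamma \rangle_g \text{ has no term with } k = 0 \text{ if } 2g-2+n \leq 0.
\end{equation}
In the stable range the ancestor classes $\Omega_g(\gamma)$ are defined in the same way, with $\psi_i$ pulled back from $\Mbar_{g,n}$. An operator $P$ on $H^{\ast}(Y)[w]$ acts on tuples by the Leibniz rule,
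\[ P \cdot \gamma = \sum_i (\gamma_1, \ldots, P \gamma_i, \ldots, \gamma_n). \]
Finally, define $S = 1 + \sum_{m \geq 1} S_m w^{-m}$ by $(S_m x, y) = \langle x w^{m-1}, y \rangle_0$, and put
\[ r = 2 [N, S_1]. \]

\subsection{Statement of results} \label{sec:statement}
Let $\iota$ and $j$ be the nonseparating and separating gluing maps, followed by stabilization. The anomaly equation has an ancestor form and a descendent form:
\begin{align}
\T \Omega_g(\gamma) = {} & \iota_{\ast} \Omega_{g-1}(\gamma, \Gamma) + \sum_{\text{stable}} j_{\ast} \big( \Omega_{g_1}(\gamma_{I_1}, \Gamma') \boxtimes \Omega_{g_2}(\Gamma'', \gamma_{I_2}) \big) \notag \\
& + \Omega_g\big( (r - 2wN) \cdot \gamma \big), \label{HAE-anc} \\
\T \CD_g(\gamma) = {} & \iota_{\ast} \CD_{g-1}(\gamma, \Gamma) + \sum_{\text{all}} j_{\ast} \big( \CD_{g_1}(\gamma_{I_1}, \Gamma') \boxtimes \CD_{g_2}(\Gamma'', \gamma_{I_2}) \big) \notag \\
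& - 2 \CD_g( wN \cdot \gamma ). \label{HAE-desc}
\end{align}
The sums are over ordered splittings $g = g_1 + g_2$ and $\{ 1, \ldots, n \} = I_1 \sqcup I_2$. In \eqref{HAE-anc} both factors must lie in the stable range.

\begin{thm} \label{Thm3}
For $Y = R$, the coefficient of $t^k$ in $\CD_g(\gamma)$ lies in $H^{\ast}(\Mbar_{g,n}) \otimes J_k$.
\end{thm}

\begin{thm} \label{Thm4}
For $Y = R$, equation \eqref{HAE-desc} holds for all $g$ and $n$.
\end{thm}

Taking $\gamma_i \in H^{\ast}(R)$ and integrating against tautological classes gives the two theorems of \cite{OP} on the rational elliptic surface. The last term of \eqref{HAE-desc} is written there with the cotangent class of $\Mbar_{g,n}(\p^1,k)$. This makes no difference. The two cotangent classes differ by the divisor where the $i$-th marking lies alone on a rational tail with $k = 0$, and such tails have zero virtual class.

\subsection{Results from the literature} \label{sec:inputs}
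Besides the degeneration formula, recalled in Section~\ref{sec:schoen}, we quote the following.

\medskip \noindent \textbf{(A) Rational surfaces.}
View $R$ as a blowup of $\p^2$, with line class $H$ and exceptional classes $\epsilon_1, \ldots, \epsilon_9$. Permutations and Cremona transformations generate the group $G = \Lambda \rtimes W(E_8)$ of isometries of $H^2(R,\BZ)$ fixing $F$ \cite{DO}. Here $\lambda \in \Lambda$ acts by
\[ \sigma_{\lambda}(\beta) = \beta + k \lambda - \big( (\beta, \lambda) + \tfrac{k}{2} (\lambda, \lambda) \big) F, \qquad k = F \cdot \beta. \]
By deformation invariance $G$ preserves the Gromov--Witten classes \cite[Sec.5.1]{GP}. In genus $0$ the only nonzero classes which contribute are the $\epsilon_i$ and the $dH - \sum m_i \epsilon_i$ with $d > 0$ and $m_i \geq 0$; the counts in the classes $\epsilon_i$ and $H$ equal $1$ \cite[Sec.3]{GP}. The genus $0$ invariant of $B + dF$ is the coefficient of $q^d$ in $\prod_m (1-q^m)^{-12}$ \cite[Sec.6]{BL}.

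\medskip \noindent \textbf{(B) Semisimple reconstruction.}
The classes $\Omega_g$ of $R$ form a cohomological field theory with unit on $V = H^{\ast}(R)$. It is homogeneous, with Euler vector $c_1(R) = F$ and grading operator $\mu = \deg - 1$. Let $\ast$ be the small quantum product, $U = F \ast$, and $\omega$ the degree $0$ part of $\Omega$. The tensors $\omega$ are contractions of copies of $\ast$ by the pairing.

Teleman's theorem for homogeneous theories \cite[Thm.1 and Sec.8]{Tel}, in the notation of \cite[Secs.2, 3]{PPZ}, says the following.\footnote{We apply it over an algebraic closure of the field of Laurent series in $q^{1/2}$ with coefficients rational in $t$ and the $e(z_i)$. This field is isomorphic to $\BC$.} If $U$ has distinct eigenvalues, then $\Omega$ is obtained from $\omega$ by Givental's action of the solution $\Phi = 1 + \Phi_1 w + \ldots$ of
\begin{equation} \label{Rmatrix}
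[\Phi, U] = w ( w \partial_w + \mu ) \Phi.
\end{equation}
That is, $\Omega_g(\gamma)$ is the sum over stable graphs, weighted by $1/|\mathrm{Aut}|$, of the boundary pushforwards of the contraction of the following tensors, with $w, w'$ replaced by cotangent classes:
\begin{itemize}
\item at the $i$-th leg, $\Phi^{-1}(w) \gamma_i$;
\item at an edge, $\big( 1 - \Phi^{-1}(w) \otimes \Phi^{-1}(w') \big) [\mathrm{diag}] / (w + w')$;
\item at a vertex, the sum over $m \geq 0$ of $\frac{1}{m!} \omega$ with $m$ further insertions of $w (1 - \Phi^{-1}(w) 1)$, pushed forward by forgetting these $m$ points.
\end{itemize}

\noindent \textbf{(C) Descendents and products.}
In the stable range,
\begin{equation} \label{KM}
\CD_g(\gamma_1, \ldots, \gamma_n) = \Omega_g( [S \gamma_1]_+, \ldots, [S \gamma_n]_+ ),
\end{equation}
where $[\ ]_+$ discards negative powers of $w$ \cite{KM}. The classes $\Omega_g$ of a product are the cup products of those of the factors \cite{Beh}.

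\medskip \noindent \textbf{(D) Elliptic curves.}
For $Y = E$, where $r = 0$, the classes $\Omega_g$ have coefficients in $\QMod$ and satisfy \eqref{HAE-anc} \cite[Thms.2, 3]{HAE}. This is used only for the threefolds.

\section{The rational elliptic surface} \label{sec:res}
\subsection{Genus zero}
In this section $Y = R$. Let $\pt$ be the point class, let $e_1, \ldots, e_{10}$ be an orthonormal basis of $H^2(R)$, and write $C(x,y,z) = (x \ast y, z)$. The classes of degree $1$ are the $\sigma_{\lambda}(B) + dF$, so by (A) their genus $0$ series is $M$. By the dimension constraint and the divisor equation,
\begin{equation} \label{cubic}
C(a,b,c) = \partial_a \partial_b \partial_c M \qquad \text{for } a,b,c \in H^2(R).
\end{equation}

\begin{lemma} \label{lem:assoc}
Consider any commutative Frobenius algebra structure on $V$, over any commutative $\BC$-algebra, with unit $1$ and the Poincar\'e pairing. Its cubic form $C$ is given by universal polynomials in the values $C(e_i, e_j, e_l)$.
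\end{lemma}
\begin{proof}
We have $C(1,x,y) = (x,y)$. For $x,y$ orthogonal to $e_i$, the identity $(e_i \ast e_i, x \ast y) = (e_i \ast x, e_i \ast y)$ reads
\begin{multline*}
C(\pt, x, y) + (x,y)\, C(\pt, e_i, e_i) \\
= \sum_m \big( C(e_i, x, e_m) C(e_m, e_i, y) - C(e_i, e_i, e_m) C(e_m, x, y) \big).
\end{multline*}
The choice $x = e_j$, $y = e_l$ with $j \neq l$ gives $C(\pt, e_j, e_l)$. The choice $x = y = e_j$ gives $C(\pt, e_i, e_i) + C(\pt, e_j, e_j)$ for all $i \neq j$, hence each summand. Then $x = e_j$, $y = \pt$ gives $C(\pt, \pt, e_j)$, and $x = y = \pt$ gives $C(\pt, \pt, \pt)$.
\end{proof}

In particular $\ast$ is defined over $\CJ_0$. With $\rho = F \cup$, the divisor equation and the dimension constraint give, for $a \in H^2(R)$,
\begin{equation} \label{grading}
\partial_F S_1 = U - \rho = S_1 - [\mu, S_1], \qquad \partial_a U = \partial_F (a \ast) = a \ast - [\mu, a \ast].
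\end{equation}
So $S_1$ and $r$ are defined over $\CJ_0$ too. Since $[N, \rho] = 0$ and $[\mu, N] = -N$, we get
\begin{equation} \label{r}
\partial_F r = [r, \mu] = 2 [N, U].
\end{equation}
Let $K$ be an algebraic closure of the fraction field of $\CJ_0$. Our derivations extend uniquely to $K$. Consider the connection
\[ \nabla = \T + r \]
on $V \otimes K$ and on all its tensors.

\begin{prop} \label{prop:flat}
The pairing, the unit and the product $\ast$ are flat for $\nabla$. Moreover
\[ \nabla a = 2 \partial_a M \cdot 1 \ \text{ for } a \in H^2(R), \qquad \nabla U = 2M, \qquad \nabla \mu = 2 [N, U]. \]
\end{prop}
\begin{proof}
The operators $N$ and $S_1$ are self-adjoint and kill $1$, so $r$ is skew and kills $1$. For a divisor $a$, the class $Na$ is a multiple of $1$ and $S_1 a$ has no component along $\pt$. Thus $r a = 2 N S_1 a = 2 \langle a, F \rangle_0 \cdot 1 = 2 \partial_a M \cdot 1$.

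Over $K[\varepsilon]/\varepsilon^2$ we now have two Frobenius algebras with the same unit and pairing. One has cubic form $C + \varepsilon \T C$. The other is the pullback of $C$ by the isometry $1 + \varepsilon r$. By \eqref{cubic} and Lemma~\ref{lem:theta} they agree on $H^2(R)$, so by Lemma~\ref{lem:assoc} they are equal. This says $\nabla C = 0$. Finally $\nabla U = (\nabla F) \ast = 2M$, and $\nabla \mu = [r, \mu]$ is given by \eqref{r}.
\end{proof}

\subsection{The discriminant}
\begin{lemma}[Bayer] \label{lem:ss}
The algebra $(V \otimes K, \ast)$ is semisimple.
\end{lemma}
\begin{proof}
Put $y = \mathbf{q}^{H}$ and $x_i = \mathbf{q}^{-\epsilon_i}$. Use the basis $1, H, \pt, x_i \epsilon_i$, whose dual basis is $\pt, H, 1, -x_i^{-1} \epsilon_i$. We list the contributions to the structure constants using (A).

The cup product gives $(x_i \epsilon_i)^2 = -x_i^2 \pt$. The class $\epsilon_i$ adds $x_i \epsilon_i$ to this square and contributes nothing else. A class $dH - \sum m_i \epsilon_i$ comes with the monomial $y^d \prod x_i^{m_i}$, and an insertion of $\epsilon_i$ gives a factor $m_i$. Its contribution therefore has no pole in $x_i$, and is divisible by $x_j$ if one of the two factors being multiplied is $x_j \epsilon_j$.

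So the product is defined over $\BC[y][[x_1, \ldots, x_9]]$. At $x = 0$ the elements $x_i \epsilon_i$ are orthogonal idempotents spanning an ideal, with quotient $\BC[y][H]/(H^3 - y)$. Hence the determinant of the trace form is a nonzero series.
\end{proof}

Let $\xi_1, \ldots, \xi_{12} : V \otimes K \to K$ be the characters of $\ast$, and $P_i$ the projectors onto the corresponding idempotents. The eigenvalues of $U$ are $u_i = \xi_i(F)$. Let
\[ \Fd = \prod_{i \neq j} (u_i - u_j) \in \CJ_0. \]

\begin{prop} \label{prop:disc}
The element $\Fd$ is homogeneous in $t$ and is killed by $\T$, $\T_{\lambda}$ and $\wt$. For every $\tau_0 \in \BH$ the function $\Fd(\mathbf{z}, \tau_0)$ is not identically zero.
\end{prop}
\begin{proof}
Since $P_i$ commutes with $U$ and with $a \ast$, equation \eqref{grading} gives
\[ \partial_a u_i = \tr( P_i\, \partial_a U ) = \xi_i(a) \qquad \text{for } a \in H^2(R). \]
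Divisors generate the algebra, so distinct characters have distinct $u_i$, and $\Fd \neq 0$. The case $a = F$ shows that $\Fd$ has degree $132$ in $t$.

Idempotents are flat for $\nabla$, so $\T \xi_i(a) = \xi_i(\nabla a) = 2 \partial_a M$. In other words $\T u_i = 2M$ and $[\T, \partial_a] u_i = 0$. With \eqref{comm} this proves the first claim.

By \eqref{cubic} we have $F \ast F = \sum_m (\partial_{e_m} M) e_m + C(F,F,\pt) \cdot 1$. Applying $\xi_i$ gives
\begin{equation} \label{riccati}
u_i^2 = \CV u_i + C(F,F,\pt), \qquad \CV = \sum_m (\partial_{e_m} M)\, \partial_{e_m}.
\end{equation}
Hence $\CV (u_i - u_j) = (u_i + u_j)(u_i - u_j)$, and
\[ \CV \Fd = 22 \tr(U)\, \Fd. \]
The vector field $\CV$ is $M D_q$ plus derivatives in $t$ and $\mathbf{z}$, and $M(\mathbf{z}, \tau_0)$ is not identically zero. If $\Fd$ vanished to order $m \geq 1$ along $\tau = \tau_0$, the left side would vanish to order exactly $m-1$ and the right side to order at least $m$.
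\end{proof}

\subsection{Higher genus}
\begin{prop} \label{prop:anc}
The classes $\Omega_g$ of $R$ have coefficients in $\CJ_0[\Fd^{-1}]$ and satisfy \eqref{HAE-anc}.
\end{prop}
\begin{proof}
Since $\mu$ is skew, $P_i \mu P_i = 0$. Equation \eqref{Rmatrix} therefore implies, for $i \neq j$,
\[ P_i \Phi_{m+1} P_j = \frac{P_i (m + \mu) \Phi_m P_j}{u_j - u_i}, \qquad m\, P_i \Phi_m P_i = - \sum_{l \neq i} P_i \mu P_l \Phi_m P_i. \]
So a power series solution of \eqref{Rmatrix} is determined by its constant term. As $P_i = \prod_{j \neq i} (U - u_j)/(u_i - u_j)$ and the recursion is symmetric in the $u_i$, the entries of $\Phi_m$ lie in $\CJ_0[\Fd^{-1}]$. By (B) so do the coefficients of $\Omega_g$.

Apply $\nabla$ to \eqref{Rmatrix}. By Proposition~\ref{prop:flat}, the series $\Psi = \nabla \Phi$ satisfies
\[ [\Psi, U] = w (w \partial_w + \mu) \Psi + 2 w [N, U] \Phi. \]
So does $2wN \Phi$, because $wN$ commutes with $w \partial_w + \mu$. The difference solves \eqref{Rmatrix} and has no constant term. Hence
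\[ \nabla \Phi = 2 w N \Phi, \qquad \nabla (\Phi^{-1}) = -2 w \Phi^{-1} N. \]

Now differentiate the graph sum. The vertex terms are flat, since $\omega$ and $1$ are flat and $N1 = 0$. The derivative of a leg term is $\Phi^{-1} (r - 2wN) \gamma_i$, which gives the last term of \eqref{HAE-anc}. As $N$ is self-adjoint, the derivative of an edge term is
\[ \big( \Phi^{-1}(w) \otimes \Phi^{-1}(w') \big) \frac{2 w \Gamma + 2 w' \Gamma}{w + w'} = 2 \big( \Phi^{-1}(w) \otimes \Phi^{-1}(w') \big) \Gamma. \]
Cutting the differentiated edge turns it into two legs with insertion $\Gamma$, and the factor $2$ accounts for the two ways of ordering them. This gives the first two terms of \eqref{HAE-anc}.
\end{proof}

\subsection{Removing the denominator}
\begin{prop} \label{prop:poles}
The classes $\Omega_g$ of $R$ have coefficients in $\CJ$.
\end{prop}
\begin{proof}
Let $\CB \subset \CJ_0[\Fd^{-1}]$ be the algebra generated by the series $\varphi = \int \kappa \cup \Omega_g(\gamma)$, for homogeneous $\kappa \in H^{\ast}(\Mbar_{g,n})$ and $\gamma_i \in V$. By the dimension constraint each $\varphi$ has a single degree $k$ in $t$. Its exponents of $q$ lie in $-\frac{k}{2} + \BZ_{\geq 0}$, because $B$ is the only irreducible curve on which $W$ is negative. Only finitely many curve classes contribute to each exponent.

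\emph{Step 1: every generator $\varphi$ is holomorphic on $\BC^8 \times \BH$.} We set $t = 1$. Suppose $k > 0$, and let $\lambda_0$ run over representatives of $\Lambda / k \Lambda$. Each class of degree $k$ is uniquely of the form $\sigma_{\lambda}(kW + dF + \lambda_0)$. By $G$-invariance its coefficient in $\varphi$ is the invariant of $kW + dF + \lambda_0$ with insertions $\sigma_{-\lambda} \gamma_i$. This is a polynomial in $\lambda$ of degree at most $2n$. Hence $q^{k/2} \varphi$ is a finite sum $\sum_l h_l(q) \theta_l$, where the $h_l$ are formal Laurent series and the $\theta_l$ are the convergent series
\[ \sum_{\lambda \in \Lambda} P(\lambda)\, q^{-(\lambda_0, \lambda) - k (\lambda, \lambda)/2}\, e\big( \mathbf{z} \cdot (\lambda_0 + k \lambda) \big), \]
with $P$ a monomial of degree at most $2n$. Comparing Fourier coefficients shows that the $\theta_l$ are linearly independent functions of $\mathbf{z}$ for each fixed $\tau$. If $k = 0$ the same holds with the single function $\theta = 1$.

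Choose $m$ with $f = \Fd^m \varphi \in \CJ_0$, and fix $\tau_0$. By Proposition~\ref{prop:disc} the functions $(\Fd^m \theta_l)(\mathbf{z}, \tau_0)$ are still independent. So there are points $\mathbf{z}^{(i)}$ for which the square matrix $(\Fd^m \theta_l)(\mathbf{z}^{(i)}, \tau)$ is invertible at $\tau_0$. Evaluate
\[ \sum_l h_l\, \Fd^m \theta_l = q^{k/2} f \]
at these points. By Cramer's rule $h_l$ is the expansion of a meromorphic function on $|q| < 1$ which is regular at $e(\tau_0)$. Since $\tau_0$ was arbitrary, $h_l$ converges for $0 < |q| < 1$.

\emph{Step 2: $\CB \subset \CJ$.} The algebra $\CB$ contains the entries of $r$ by \eqref{grading}, so it is stable under $\T$ by \eqref{HAE-anc}. It is stable under $\partial_a$ by the divisor equation, hence under $\T_{\lambda}$ and $\wt$ by \eqref{comm}. Let $\varphi = f / \Fd^m \in \CB$ have degree $k$. As $\wt\, \Fd = 0$, the weight components of $\varphi$ lie in $\CB$, and we may assume $f$ has pure weight. By Proposition~\ref{prop:disc} we have $\widehat \Fd = \Fd$, and
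\[ \widehat f / \Fd^m = \exp\Big( \nu \T + \sum_i \alpha_i \T_{b_i} \Big) \varphi. \]
After multiplication by $\Delta^{k/2}$, the left side is a polynomial in $\nu$ and $\alpha$ satisfying \eqref{laws} with index $k$. The right side shows that its coefficients lie in $\Delta^{k/2} \CB$. By Step 1 they are holomorphic, and they have no negative powers of $q$. Hence $\varphi \in t^k J_k$.
\end{proof}

\section{Descendents and products} \label{sec:desc}
\subsection{Overview}
We prove the following, which for $Y = R$ is Theorems~\ref{Thm3} and~\ref{Thm4}.

\begin{prop} \label{prop:desc}
For $Y = R, Y_0, Y_1, Y_2$, the $t^k$ term of $\CD_g(\gamma)$ has coefficients in
\[ J_k, \qquad \QMod \otimes \QMod, \qquad J_k \otimes \QMod, \qquad \QMod \otimes J_k \]
respectively, and \eqref{HAE-desc} holds for all $g$ and $n$. With $W = W_2$ for the threefolds,
\begin{equation} \label{weight}
\wt \langle \gamma \rangle_g = (2g-2) \langle \gamma \rangle_g + \big\langle (1 + [W, N]) \cdot \gamma \big\rangle_g.
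\end{equation}
\end{prop}

\subsection{The stable range}
For $R$, the topological recursion and the divisor equation give the quantum differential equation $\CL S = 0$, where
\[ \CL \Psi = w \partial_F \Psi - U \Psi + \Psi \rho. \]
Since $S = 1$ at $t = 0$, it shows recursively that the $S_m$ are defined over $\CJ_0$. We claim
\begin{equation} \label{TS}
\T S + (r - 2wN) S = -2 S wN + 2 M S / w.
\end{equation}
Indeed, by \eqref{r} and Proposition~\ref{prop:flat}, the operator $\CL$ sends the left side to
\[ \big( \T U + [r, U] + w \partial_F r - 2w [N,U] \big) S = 2MS. \]
It sends the right side to $2MS$ as well, because $[N, \rho] = 0$ and $\partial_F M = M$. The two sides agree at $t = 0$. If their difference had lowest term $t^k \Psi_k \neq 0$, then $k w \Psi_k = [\rho, \Psi_k]$, which is impossible in top degree in $w$. This proves \eqref{TS}.

Each $Y_i$ is a product with last factor $E_2$ or $R_2$. Rational curves have degree $0$ over elliptic factors. So for $Y_2$ we have $S = 1 \otimes S^{R_2}$, and \eqref{TS} holds with $M$ in the second set of variables. For $Y_0$ and $Y_1$ the operator $S$ commutes with $N$ and is killed by $\T$. There $r = 0$, and \eqref{TS} holds with $M$ replaced by $0$. With this meaning of $M$, in all four cases
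\begin{equation} \label{onepoint}
\langle \Gamma' \rangle_0\, \Gamma'' = M \cdot 1.
\end{equation}

The assertion on coefficients now follows from Proposition~\ref{prop:poles}, (C) and (D). Equation \eqref{HAE-anc} holds for $Y_i$: multiply the equation of the last factor by the class $\Omega_g$ of the remaining factor, and apply the splitting axiom to the latter.

Now apply $\T$ to \eqref{KM} and use \eqref{HAE-anc}. The first two terms of \eqref{HAE-anc} give the first term of \eqref{HAE-desc} and the stable splittings. What remains is a sum over $i$ in which the $i$-th insertion of $\Omega_g$ is
\[ (\T + r - 2wN) [S \gamma_i]_+ = -2 [S wN \gamma_i]_+ + 2M [S \gamma_i / w]_+ + 2 N [S \gamma_i]_{w^{-1}}. \]
Here we used \eqref{TS}, and the last bracket is the coefficient of $w^{-1}$. The first summand gives the last term of \eqref{HAE-desc}. By the string equation and \eqref{onepoint}, the second gives the splittings with a genus $0$ factor carrying none of the markings. The third equals $2 \langle \gamma_i, \Gamma' \rangle_0\, \Gamma''$ and gives the splittings with a genus $0$ factor carrying only the marking $i$. This proves \eqref{HAE-desc} in the stable range.

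\subsection{The unstable range and the weight}
Let $\HH_g(\gamma)$ be the integral of the right side of \eqref{HAE-desc}. If $(g,n)$ is unstable and $k = 0$, every term of \eqref{HAE-desc} and \eqref{weight} vanishes by \eqref{unstable}. We exclude this case. Let $a$ be $F$ or $W$, and put $s_a x = [a x / w]_+$. The divisor equation gives
\begin{align*}
\langle \gamma, a \rangle_g & = \partial_a \langle \gamma \rangle_g + \langle s_a \cdot \gamma \rangle_g, \\
\HH_g(\gamma, a) & = \partial_a \HH_g(\gamma) + \HH_g(s_a \cdot \gamma) - 2 \langle [a, N] \cdot \gamma \rangle_g - 2 \langle \gamma, w N a \rangle_g.
\end{align*}
To see the commutator, note that the divisor equation has an exceptional term only for the factors $\langle \gamma_i, a, \Gamma' \rangle_0$ with $\beta = 0$. These contribute $2 N a \gamma_i(0)$ at the $i$-th marking. The last term of \eqref{HAE-desc} contributes $-2 [s_a, wN] \gamma_i = -2 [a,N] \gamma_i - 2 N a \gamma_i(0)$ there.

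For $a = F$ we have $[F,N] = 0$ and $NF = 0$. So an additional insertion of $F$ acts on both $\langle \gamma \rangle_g$ and $\HH_g(\gamma)$ by $\gamma \mapsto k \gamma + s_F \cdot \gamma$. This operator is invertible for $k > 0$, and the unstable cases follow from the stable ones.

For $a = W$ we have $NW = 1$. Apply $\T$ to the first line and subtract the second. The relation $[\T, D_q] = -2 \wt$ and the dilaton equation give \eqref{weight}. \qed

\section{The Schoen Calabi--Yau threefold} \label{sec:schoen}
\subsection{Preliminaries}
Let $A = E_1 \times E_2$, a fiber of each $Y_i \to \p^1$. Let $\CA$ be the free supercommutative algebra on symbols $\tau_m(\delta)$, for $m \geq 0$, linear in $\delta \in H^{\ast}(A)$. On $Y_i$ the symbol $\tau_m(\delta)$ stands for $w^m$ times the pushforward of $\delta$.

Fix $k$. For a tuple of insertions $\gamma$ let $Z_i(\gamma)$ be the coefficient of $t^k$ in the disconnected series of $Y_i$,
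\[ \exp\Big( \sum_g \hbar^{g-1} \langle\, \rangle_g \Big) \sum_{\substack{\text{set partitions} \\ \text{of } \{1, \ldots, n\}}} \ \prod_{\text{blocks } I} \ \sum_g \hbar^{g-1} \langle \gamma_I \rangle_g. \]
By \eqref{unstable} it is a Laurent series in $\hbar$. In particular $Z_i$ is a linear function on $\CA$. Let $Z_X$ be the coefficient of $t^k$ in $\exp(\F)$, where $\F = \sum_{g,k} \F_{g,k} \hbar^{g-1} t^k$.

The threefold $X \subset R_1 \times R_2$ is the preimage of the diagonal of $\p^1 \times \p^1$. Breaking the diagonal into two general rulings gives the degeneration $X \rightsquigarrow Y_1 \cup_A Y_2$, over which the classes $W_i$ and $\mathbf{z}_i$ extend. We also have the degenerations to the normal cone $Y_i \rightsquigarrow Y_i \cup_A Y_0$.

Fix a homogeneous basis of $H^{\ast}(A)$ containing $1$. Let $\CF$ be the span of the partitions $\eta = \{ (\eta_l, \delta_l) \}$ of $k$ weighted by basis elements. It carries the perfect supersymmetric gluing pairing, defined over $\BC[\hbar^{\pm 1}]$. The disconnected invariants of $Y_1/A$ and $Y_2/A$ without insertions are the pairings with even vectors $v_1, v_2$ in $\CF$, whose coefficients are series. Those of $Y_0/A$ with insertion $a \in \CA$ define a vector $\cp(a)$. The degeneration formula \cite{Li} states
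\begin{equation} \label{degen}
\begin{gathered}
Z_X = (v_1, v_2), \qquad Z_i(a) = (v_i, \cp(a)) \quad (i = 1,2), \\
Z_0(ab) = (\cp(a), \cp(b)).
\end{gathered}
\end{equation}
Unmarked components of genus at most $1$ and degree $0$ over $\p^1$ are omitted throughout. This is consistent, since they take no part in the gluing.

\begin{lemma} \label{lem:cap}
The map $\cp$ has coefficients in $\BC[\hbar^{\pm 1}]$ and is surjective over this ring.
\end{lemma}
\begin{proof}
A nonzero curve class of $A$ ceases to be algebraic on some projective deformation of $A$, so it does not contribute. In degree $0$ over $A$ the factor $A$ contributes the Euler class $\lambda_g^2$, which vanishes for $g > 0$. We are left with genus $0$ stationary invariants of $\p^1$ relative to a point, multiplied by integrals over $A$. This proves the first claim.

Components of degree $0$ have at least three insertions supported on fibers, and vanish. On a component of degree $d > 0$ with $s$ relative markings and insertions $\tau_{m_l}(\delta_l)$, the dimension constraint is
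\[ \sum_l m_l = (d - s) + 2 (s - 1). \]
If $s = 1$, the component produces the single part $(1 + \sum m_l, \prod \delta_l)$.

Order the partitions $\eta$ first by $\sum (\eta_l - 1)$, and then by the number of parts different from $(1,1)$. Let $a_{\eta}$ be the product of $\tau_{\eta_l - 1}(\delta_l)$ over these parts. By the constraint, every contribution to $\cp(a_{\eta})$ is lower than $\eta$, unless each component has $s = 1$ and at most one insertion. Such contributions give a nonzero multiple of $\eta$ times a power of $\hbar$, since $\langle \tau_{d-1}(\mathrm{pt}) \,|\, (d) \rangle_0 = 1/d!$ \cite{OkP}. So the matrix of the $\cp(a_{\eta})$ is triangular with invertible diagonal.
\end{proof}

Put $\mathsf{M}_1 = (J_k \otimes \QMod)((\hbar))$ and $\mathsf{M}_2 = (\QMod \otimes J_k)((\hbar))$. By \eqref{degen}, Lemma~\ref{lem:cap} and Proposition~\ref{prop:desc}, the vector $v_i$ has coefficients in $\mathsf{M}_i$.

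\begin{prop} \label{prop:transfer}
Let $\BD$ be a derivation of the coefficient ring $(\CJ \otimes \CJ)((\hbar))$, and let $L$ be an even $\BC[\hbar]$-linear derivation of $\CA[\hbar]$. Let $\mathsf{P}_1$ and $\mathsf{P}_2$ be linear operators on coefficients which commute with multiplication by $\mathsf{M}_2$ and by $\mathsf{M}_1$ respectively, and let $\mathsf{P}_0 = 0$. If
\[ \BD Z_i(a) = Z_i(La) + \mathsf{P}_i Z_i(a) \qquad \text{for all } a \in \CA \text{ and } i = 0,1,2, \]
then $\BD Z_X = (\mathsf{P}_1 + \mathsf{P}_2) Z_X$.
\end{prop}
\begin{proof}
Choose even $a_i \in \CA \otimes \mathsf{M}_i$ with $\cp(a_i) = v_i$. By \eqref{degen} we have $Z_i(b) = Z_0(a_i b)$ for all $b$, and each of the three terms in
\[ Z_X = Z_1(a_2) + Z_2(a_1) - Z_0(a_1 a_2) \]
equals $Z_X$ up to the sign shown. Put $\dot a_i = \BD a_i + L a_i$, where $\BD$ acts on the coefficients. Then
\[ \BD Z_X = (\mathsf{P}_1 + \mathsf{P}_2) Z_X + Z_1(\dot a_2) + Z_2(\dot a_1) - Z_0(a_1 \dot a_2 + \dot a_1 a_2), \]
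and the last three terms cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm1}}
Classes pushed forward from a fiber of $R_i$ are fixed by $G$. So by (A) the Fourier coefficients of $Z_i(a)$, and hence those of $v_i$, are invariant under $G$ acting on the curve classes of $R_i$. Invariance under the $\sigma_{\lambda}$ is the second law in \eqref{laws}. By Lemma~\ref{lem:inv}, the coefficients of $Z_X = (v_1, v_2)$ lie in $\widetilde J_k \otimes \widetilde J_k$, where
\[ \widetilde J_k = \Delta^{-k/2} \bigoplus_{\ell} \widetilde{\Jac}_{E_8, \ell, k}. \]
Taking the logarithm gives $\F_{g,k} \in \widetilde J_k \otimes \widetilde J_k$.

The operators $W_2$ and $N$ act on $H^{\ast}(A)$ and commute with pushforward to $Y_i$. By \eqref{weight}, Proposition~\ref{prop:transfer} therefore applies with
\[ \BD = \wt - 2 \hbar \frac{d}{d\hbar}, \qquad L \tau_m(\delta) = \tau_m\big( \delta + [W_2, N] \delta \big), \qquad \mathsf{P}_1 = \mathsf{P}_2 = 0. \]
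Hence $\BD \F = 0$, so $\F_{g,k}$ has weight $2g-2$ in the second set of variables. Exchanging $R_1$ and $R_2$ gives the same for the first. Since $\Delta^{k/2}$ has weight $6k$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{Thm2}}
Let $\mathsf{n}$ be the derivation $\tau_m(\delta) \mapsto \tau_{m+1}(N \delta)$ of $\CA$. The disconnected form of \eqref{HAE-desc} is
\begin{equation} \label{HAE-disc}
\T Z_i(a) = \hbar\, Z_i(\Gamma, a) - 2 Z_i(\mathsf{n} a).
\end{equation}
We evaluate the insertion $\Gamma$. Write the diagonal of $E_1$ as $\sum_x x \otimes x^{\vee}$, where $x$ runs over $1$, $W_1$ and two odd classes. For $Y_0$ and $Y_2$ the base of $\pi$ is $E_1 \times \p^1$, so
\[ Z_i(\Gamma, a) = 2 \sum_x Z_i\big( x, \tau_0(x^{\vee}) a \big). \]
For $Y_1$ the base is $R_1$. The same formula holds with the two odd terms replaced by $- \sum_{j,l} Q^{-1}_{jl} Z_1(b_j, b_l, a)$.

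Let $s_x$ be the derivation $\tau_m(\delta) \mapsto \tau_{m-1}(x \delta)$, with $\tau_{-1} = 0$. The string and divisor equations, and their analogue for $H^1$, give
\[ Z_i(x, a) = Z_i(s_x a) + \big( \partial_x + c_i(x) \big) Z_i(a). \]
Here $c_i(x)$ is the $k = 0$ term of $\langle x \rangle_1$, and both $\partial_x$ and $c_i(x)$ are zero unless $x$ is a divisor. Constant maps of genus $0$ give no correction, because two classes supported on fibers have product zero. The formula also holds for $x = F$ and $x = b_j$, and for $b_j, b_l$ removed in succession. These classes restrict to zero on $A$, so $s_x = 0$ for them.

We compute $c_i(x)$ by the product formula on $\Mbar_{1,1}$. The $k = 0$ term of $\Omega_1(1)$ is the Euler characteristic of the target, which is $0$ for an elliptic curve and $12$ for $R$. For the classes above, the only nonzero value is therefore
\[ c_2(W_1) = 12\, \langle W_1 \rangle_1^{E_1} = 12\, C_2(q_1). \]
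In particular $\tau_0(W_1^{\vee}) = \tau_0(1)$, which is the insertion $F$, acts as multiplication by $k$. Thus \eqref{HAE-disc} is the hypothesis of Proposition~\ref{prop:transfer}, with
\begin{align*}
\BD & = \T - 2 k \hbar D_{q_1}, & L & = 2 \hbar \sum_x s_x \circ \tau_0(x^{\vee}) - 2 \mathsf{n}, \\
\mathsf{P}_1 & = -\hbar \sum_{j,l} Q^{-1}_{jl} D_{z_{1,j}} D_{z_{1,l}}, & \mathsf{P}_2 & = 24 k \hbar\, C_2(q_1).
\end{align*}
The operator $L$ is a derivation because $s_x$ kills $\tau_0(x^{\vee})$. It serves for $Y_1$ as well: its terms with odd $x$ contribute nothing to $Z_1$, since $x^{\vee}$ then pushes forward into $H^3(R_1) = 0$.

Summing the conclusion of Proposition~\ref{prop:transfer} over $k$, we obtain
\[ \T e^{\F} = \hbar \Big( 2\, t \frac{d}{dt} D_{q_1} - \sum_{j,l} Q^{-1}_{jl} D_{z_{1,j}} D_{z_{1,l}} + 24\, C_2(q_1)\, t \frac{d}{dt} \Big) e^{\F}. \]
Dividing by $e^{\F}$ and taking the coefficient of $\hbar^{g-1} t^k$ gives Theorem~\ref{Thm2}. \qed

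\end{document}
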